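\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{paralist}
\usepackage{hyperref}

\spnewtheorem{nrclaim}{Claim}{\itshape}{\rmfamily}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cl}{cl}

\title{3-Coloring Planar Graphs with Few Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\pagestyle{headings}

\maketitle

\begin{abstract}
  We study the problem of deciding whether a planar graph with $n$
  vertices and $t$ triangles is 3-colorable.  It is NP-complete in
  general~\cite{gjs}, and the answer is always positive if
  $t \le 3$~\cite{aks}.  A result of Dvo\v{r}\'ak, Kr\'al' and
  Thomas~\cite{dkt7} solves it in linear time for every fixed $t$, but
  neither a single-exponential dependence on $t$ nor a polynomial
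  kernel was known.

  We obtain both.  We give a randomized algorithm with running time
  $2^{O(t)} \cdot n^{O(1)}$, a deterministic one with running time
  $2^{O(t \log t)} \cdot n^{O(1)}$, and a randomized polynomial-time
  reduction to an equivalent planar graph with $t^{O(1)}$ vertices.
  All three treat coloring as a flow problem whose constraints have
  gaps at some of the faces.  The number of these faces is not bounded
  in terms of $t$.  Our main step is to find, in a graph that is not
  colorable, a subgraph that has few of them and is still not
  colorable.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Coloring a planar graph with three colors is one of the classical
NP-complete problems~\cite{gjs}, and it is hard only in the presence
of triangles.  We consider \textsc{Planar 3-Coloring} with the number
of triangles as the parameter.  The input is a planar graph $G$ with
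$n$ vertices and $t$ \emph{triangles} (cycles of length~3, facial or
not), and we ask whether $G$ has a proper coloring with three colors.

Gr\"otzsch~\cite{gro} shows that such a coloring exists if $t = 0$,
and Aksenov~\cite{aks} extends this to $t \le 3$.  Borodin et
al.~\cite{bdkly} characterize the minimal non-colorable planar graphs
with $t = 4$.  Dvo\v{r}\'ak, Kr\'al' and Thomas bound the face lengths
of minimal non-colorable graphs~\cite{dkt4} and use this to solve
Havel's problem on distant triangles~\cite{dkt5}.  They also give a
linear-time algorithm for triangle-free graphs on a fixed surface with
a bounded number of precolored vertices~\cite{dkt7}.  By deleting one
edge of every triangle and trying all colors for its endpoints, this
solves our problem in $f(t) \cdot n$ time for some function $f$.  On
the negative side, a planar graph has $O(n)$ triangles, and thus the
Exponential Time Hypothesis excludes the running time
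$2^{o(\sqrt t)} \cdot n^{O(1)}$~\cite{cfk}.  This leaves open whether
the dependence on $t$ can be made single-exponential, and whether there
is a polynomial kernel.  To the best of our knowledge, neither question
has been answered.

The problem is much easier if almost all faces have length~4.  By
Tutte's duality~\cite{tut}, a 3-coloring corresponds to an orientation
of the dual graph in which the excess of every node is divisible by~3.
At a face of length~4 this is ordinary flow conservation, whereas a
triangle must have excess $3$ or $-3$ and nothing in between.
Dvo\v{r}\'ak and Lidick\'y~\cite{dl} and Dvo\v{r}\'ak and
Pek\'arek~\cite{dp} use such flows to color near-quadrangulations.

Bl\"asius, Lehmann and Rutter~\cite{blr} face a similar situation in
orthogonal graph drawing.  Their problem is a planar flow problem,
except that $k$ inflexible edges create gaps in the sets of allowed
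flow values.  They decompose the graph along small separators, record
for each part what it allows at its boundary, and handle each rigid
part by trying $2^k$ ways of avoiding the gaps, with a flow computation
for each.

\paragraph{Contribution \& Outline.}

We carry this approach over to coloring, with triangles in the role of
inflexible edges, and answer both questions positively for randomized
algorithms.  Section~\ref{sec:preliminaries} describes the flow network
and the results on critical graphs that we need.  In
Section~\ref{sec:general} we decompose the graph along cycles of length
at most~4, which take the place of the separation pairs in~\cite{blr}.

There is one obstacle that has no counterpart in~\cite{blr}.  Faces of
length at least~5 have gaps as well, and there may be arbitrarily many
of them.  By~\cite{dkt4}, only few of them occur in a minimal
non-colorable subgraph, but we do not know which.
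Section~\ref{sec:growing} contains our main technical result.  We grow
a subgraph, starting at the triangles, and measure its distance from
being non-colorable by a submodular function.  We show that the number
of places where it can be extended in the right direction is at least
proportional to this distance.  Extending at a uniformly random place
then yields the running time $2^{O(t)} \cdot n^{O(1)}$
(Section~\ref{sec:fpt}).  Preferring cheap extensions yields the
polynomial kernel (Section~\ref{sec:kernel}).

The extension step is modeled on the enumeration of important
separators~\cite{mar,cll}, and one of our auxiliary rules resembles the
notion of unbreakability in~\cite{cchpp}.  The kernel also uses the
cut-covering lemma of Kratsch and Wahlstr\"om~\cite{kw}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Plane Graphs \& Instances}

All input graphs are simple, and a \emph{coloring} is a proper coloring
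with the colors $\mathbb Z_3$.  We identify a subgraph with its set of
edges.  Every edge of a plane graph has two \emph{sides}, and the
\emph{length} $|F|$ of a face $F$ is the number of sides lying in $F$.
These sides form one closed \emph{boundary walk} for each component
incident to $F$.  Consecutive sides of a walk meet in a \emph{corner}.
A cycle \emph{bounds} a face if it is the whole boundary of that face.
Cycles of length at most~4 are \emph{short}.

An \emph{instance} is a plane graph $G$ in which every short cycle
bounds a face, together with a set of $k$ \emph{special faces}.  Each
special face is bounded by a short cycle and carries a \emph{list},
which is a set of colorings of this cycle that is closed under
permuting the colors.  Every triangle has to bound a special face.  We
denote the union of the boundaries of the special faces by $J$.  A
subgraph $H$ with $J \subseteq H \subseteq G$ is \emph{feasible} if it
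has a coloring whose restriction to each special face is in the list of
that face.  The instance is feasible if $G$ is.

\subsection{Colorings as Flows}

A coloring orients each edge from its endpoint of color $i$ to its
endpoint of color $i+1$.  Call a closed walk \emph{balanced} if its
numbers of forward and backward edges agree modulo~3.  The boundary
walks of a plane graph generate its cycle space.  Thus, an orientation
stems from a coloring if and only if all boundary walks are balanced,
and it then determines the coloring of each component up to adding a
constant.

Let $J \subseteq H \subseteq G$.  A face of $H$ is \emph{regular} if it
is bounded by a 4-cycle and is not special.  Let $R(H)$ be the set of
edges incident to a face that is not regular.  The network $N(H)$ has a
node for each regular face and a dual edge for each edge of
$H \setminus R(H)$.  For each side of an edge of $R(H)$ that lies in a
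regular face, we attach a pendant \emph{terminal edge} to the node of
that face.

An orientation of $R(H)$ is \emph{admissible} if it balances the
boundary walks of all non-regular faces and respects the lists.  It
splits the terminal edges into the sets $T^+$ and $T^-$ of those that
have their regular face to the right and to the left of the primal
edge, respectively.

\begin{lemma}
  \label{lem:flow}
  The graph $H$ is feasible if and only if, for some admissible
  orientation of $R(H)$, we have $|T^+| = |T^-|$ and $N(H)$ contains
  $|T^+|$ edge-disjoint paths from $T^+$ to $T^-$.  This can be tested
  in $2^{|R(H)|} \cdot n^{O(1)}$ time.
\end{lemma}
\begin{proof}
  Direct every edge of $N(H)$ from the left to the right of its primal
  edge.  A regular face is balanced if and only if its node has two
  incoming and two outgoing edges.  If this holds for all regular
  faces, flow decomposition yields the paths.  Conversely, direct the
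  paths from $T^+$ to $T^-$.  The remaining edges form a graph with
  even degrees, to which we give an Eulerian orientation.  For the
  running time, we compute a maximum flow for each orientation of
  $R(H)$.
\end{proof}

\subsection{Critical Graphs}

For a proper subgraph $X$ of $K$, we say that $K$ is
\emph{$X$-critical} if for every edge $e \in K \setminus X$ some
coloring of $X$ extends to $K - e$ but not to $K$.  Following
\cite{dkt4}, let $s(x) = 0$ for $x \le 4$, let $s(5), \dots, s(8)$ be
$\frac{4}{4113}, \frac{72}{4113}, \frac{540}{4113}, \frac{2184}{4113}$,
and let $s(x) = x - 8$ for $x \ge 9$.  We only use that $s$ is
non-negative and non-decreasing and that
\begin{equation}
  \label{eq:s}
  s(x) \ge x - 8 \quad \text{for all } x,
  \qquad\qquad
  s(x) \ge x/6000 \quad \text{for } x \ge 5.
\end{equation}
We rely on the following three known results.  The third is the special
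case of \cite[Theorem~4.1]{dkt4} in which the surface has genus~0 and
there are no triangles.

\begin{theorem}[Gr\"otzsch~\cite{gro}; see also~\cite{aks,gt}]
  \label{thm:groetzsch}
  Every triangle-free plane graph has a coloring.  If its outer face is
  bounded by a 4-cycle, every coloring of this cycle extends to the
  whole graph.
\end{theorem}

\begin{theorem}[Dvo\v{r}\'ak, Kr\'al' \& Thomas~\cite{dkt7}]
  \label{thm:precolored}
  For every fixed $q$, it can be decided in linear time whether a
  precoloring of at most $q$ vertices of a triangle-free planar graph
  extends to a coloring.
\end{theorem}

\begin{theorem}[Dvo\v{r}\'ak, Kr\'al' \& Thomas~\cite{dkt4}]
  \label{thm:weight}
  There is a constant $\eta_0$ with the following property.  Let $K$ be
  a triangle-free graph embedded in a sphere with $c \ge 1$ open disks
  removed, such that the boundaries of the disks are disjoint cycles of
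  $K$, the \emph{rings}.  Let $X$ be the union of the rings.  If $K$ is
  $X$-critical and all its 4-cycles are contractible, then
  $\sum_h s(|h|) \le |X| + \eta_0 c$, where $h$ ranges over the faces
  of $K$.
\end{theorem}

We need this bound inside a single face $F$ of a subgraph $X$ of a
plane graph $K$.  A boundary walk of $F$ is \emph{touched} if an edge
of $K \setminus X$ ends in one of its corners.  For a face
$h \subseteq F$ of $K$, let $|h|'$ be the number of sides in $h$ that
do not belong to untouched walks.  We fix an integer
$\eta \ge \eta_0 + 12$.

\begin{lemma}
  \label{lem:face}
  Let $K$ be an $X$-critical plane graph in which every short cycle
  bounds a face and every triangle belongs to $X$.  Let $F$ be a face
  of $X$ that contains an edge of $K$, and let $F$ have $c$ touched
  walks of total length $\ell$.  Then $c \ge 1$ and
  $\sum_{h \subseteq F} s(|h|') \le \ell + \eta c$.
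\end{lemma}
\begin{proof}
  If $c = 0$, the edges inside $F$ form triangle-free components of
  $K$, which contradicts criticality by Theorem~\ref{thm:groetzsch}.

  Erase the untouched walks and everything they cut off from $F$, and
  cut the sphere open along the touched walks.  This turns the part of
  $K$ in $F$ into a graph $K'$ with $c$ rings of total length $\ell$,
  whose faces have the lengths $|h|'$.  Let $e$ be an edge inside $F$.
  A coloring of $X$ that extends to $K - e$ but not to $K$ induces a
  coloring of the rings that extends to $K' - e$ but not to $K'$.
  Thus, $K'$ is critical with respect to its rings.

  Let $C$ be a short cycle of $K'$ that is not a ring.  It contains an
  edge $e \notin X$, and it corresponds to a closed walk of $K$ that
  uses $e$ once.  This walk is a short cycle that does not belong to
  $X$, so it has length~4 and bounds a face inside $F$.  Let $C'$ be
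  the boundary of this face in $K'$.  The cycles $C$ and $C'$ differ
  only in ring edges.  Hence, their symmetric difference is a union of
  rings with at most six edges in total.  So either $C = C'$ is
  contractible, or $C$ contains an edge of a ring of length at most~6.

  Subdivide every edge of every ring of length at most~6 twice.  This
  preserves criticality, shortens no face, and adds at most $12c$ to
  the length of the rings.  Afterwards, all short cycles are
  contractible 4-cycles, and Theorem~\ref{thm:weight} applies.
\end{proof}

\section{The General Algorithm}
\label{sec:general}

In this section we reduce \textsc{Planar 3-Coloring} to testing the
feasibility of instances.  Fix a plane embedding of the input graph
$G$.  Among the short cycles that do not bound a face, greedily choose
a maximal family $\mathcal C$ whose interiors are pairwise disjoint or
nested.  The nesting defines a tree with $O(n)$ nodes, to which we add
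a root representing the whole plane.

The \emph{skeleton} of a node consists of the edges that lie in its
closed disk but not in the interior of a child.  The \emph{list} of
$C \in \mathcal C$ is the set of colorings of $C$ that extend to the
part of $G$ inside $C$.  Up to permuting the colors, a short cycle has
at most three colorings.  We call these its \emph{classes}.

\begin{lemma}
  \label{lem:general}
  \textsc{Planar 3-Coloring} can be decided in polynomial time plus the
  time for testing $O(n)$ instances, each of which is a skeleton with
  at most $t + 1$ special faces.
\end{lemma}
\begin{proof}
  The interior of a short cycle of a skeleton is disjoint from or
  nested with the interior of every member of $\mathcal C$.  By
  maximality, the cycle belongs to $\mathcal C$ or bounds a face of
  $G$.  In both cases it bounds a face of the skeleton.

  We compute the lists bottom up.  If the closed disk of
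  $C \in \mathcal C$ contains no triangle, its list contains all
  colorings by Theorem~\ref{thm:groetzsch}.  Otherwise, we make the
  following faces of its skeleton special.  Children whose closed disks
  contain a triangle get their lists, triangular faces of $G$ get the
  list of all colorings, and the outer face gets one class of $C$.
  This class is in the list of $C$ if and only if the instance is
  feasible.  At the root we do the same without prescribing a class,
  which decides whether $G$ is colorable.

  The inner special faces have disjoint interiors, and the closed disk
  of each of them contains a triangle of $G$.  Hence, there are at most
  $t$ of them.
\end{proof}

\section{Growing an Infeasible Subgraph}
\label{sec:growing}

By Lemma~\ref{lem:flow}, an instance is easy if $R(G)$ is small.  In
this section we develop a way of searching for an infeasible subgraph
$H$ for which $R(H)$ is small.  We use the integer constants
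\[
  \kappa = 10\eta, \qquad \lambda = 12\kappa^2, \qquad
  \Lambda = (\eta + 1)(\lambda + \kappa) + 8, \qquad
  \beta = 6000(\eta + 1),
\]
and we set $\eps = 1/(6000\beta)$.

\subsection{Reduced Instances}

The \emph{weight} $w(g)$ of a face $g$ of $G$ is~0 if $|g| = 4$, and it
is $|g|$ otherwise.  For a face $F$ of a subgraph, $w(F)$ is the total
weight of the faces of $G$ inside $F$.  An instance is \emph{reduced}
if $k \ge 1$, the graph $G$ is biconnected, and $w(F) \le \beta|F|$
holds for every face $F$ of length at most $\Lambda$ of every subgraph
containing $J$.

\begin{lemma}
  \label{lem:reduce}
  In polynomial time and without knowing the lists, an instance can be
  replaced by at most $k$ reduced instances, among which its special
  faces are distributed, such that it is feasible if and only if all of
  them are.
\end{lemma}
\begin{proof}
  The lists are closed under permuting the colors, so we can treat the
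  blocks of $G$ separately.  Blocks without special faces are feasible
  by Theorem~\ref{thm:groetzsch} and can be dropped.

  Assume that $G$ is biconnected but not reduced.  We find a face $F$
  violating the condition by trying all sets $X$ of at most $\Lambda$
  edges as its boundary.  As $w(F) > |F|$, there are edges inside $F$.
  Let $K$ consist of $X$ and these edges.  Since $G$ is connected, all
  walks of $F$ are touched, and no face of $G$ inside $F$ is a
  triangle.  If $K$ were $X$-critical, Lemma~\ref{lem:face} and
  \eqref{eq:s} would give $w(F) \le 6000(|F| + \eta|F|) = \beta|F|$.

  Thus, there is an edge $e$ inside $F$ such that every coloring of $X$
  that extends to $K - e$ extends to $K$.  The edges inside $F$ form a
  triangle-free graph, so we can find $e$ using
  Theorem~\ref{thm:precolored}.  Deleting $e$ does not change
  feasibility, and short cycles that remain still bound faces.  We
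  delete $e$ and start over.
\end{proof}

\subsection{The Cost of a Subgraph}

For the rest of this section, $G$ is reduced and all subgraphs contain
$J$.  A face of $G$ is \emph{kept} in a subgraph $H$ if all its edges
belong to $H$.  The faces of $H$ that are not faces of $G$ are its
\emph{holes}.  We define
\[
  \cost(H) = \sum_{F \text{ hole}} |F| + \eps \sum_{g \text{ kept}} w(g)
  = 2|H| - \sum_{g \text{ kept}} \bigl(|g| - \eps w(g)\bigr).
\]
The first expression shows that the cost is a non-negative multiple of
$\eps$ and that
\begin{equation}
  \label{eq:R}
  |R(H)| \le 4k + \cost(H)/\eps .
\end{equation}
The second shows that the cost is submodular, since the indicator
function of a face being kept is supermodular.

Hence, among the supergraphs of $H$ with minimum cost there is a unique
maximal one.  We call it the \emph{closure} $\cl(H)$; it can be
computed in polynomial time~\cite{gls}.  The graph $H$ is \emph{closed}
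if $\cl(H) = H$, that is, if every proper supergraph has larger cost.
If $T \supseteq H$ is closed, then $\cl(H) \subseteq T$, because
submodularity gives $\cost(T \cup \cl(H)) \le \cost(T)$.  Every
component of $\cl(H)$ meets $H$, as removing any other component would
lower the cost.

Let $H$ be closed and consider a side of $H$ that lies in a hole.  We
call such sides \emph{open}.  \emph{Pushing} this side means adding the
edges of the face of $G$ that contains it and then taking the closure.
The resulting increase in cost is the \emph{price} of the side.  Every
price is at least $\eps$.  \emph{Stabilizing} $H$ means applying the
following rules until none of them changes $H$, in which case $H$ is
\emph{stable}.
\begin{compactenum}[(I)]
\item \label{rule:close}Replace $H$ by $\cl(H)$.
\item \label{rule:join}If $G$ has a path with at most $\kappa$ edges
  between two components of $H$, add a shortest such path.
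\item \label{rule:split}If the faces of $G$ inside a hole can be
  partitioned into two sets, each containing at least $\lambda$ sides
  of $H$, such that at most $\kappa$ edges of $G \setminus H$ lie
  between the two sets, add these edges.
\end{compactenum}
As $\kappa$ is a constant, stabilizing takes polynomial time.  The
following lemma shows that it is also cheap.

\begin{lemma}
  \label{lem:cost}
  Let $H$ be obtained from $J$ by alternately stabilizing and pushing.
  If the pushes have total price $Y$, then
  $\cost(H) \le 7\kappa k + 3Y$.
\end{lemma}
\begin{proof}
  The function $\varphi(x) = \max\{x/2,\, x - \lambda/2\}$ is
  increasing and convex, has slope at most~1, and satisfies
  $\varphi(0) = 0$.  In particular, it is superadditive.  Consider the
  potential
  \[
    \Psi = \sum_{F \text{ hole}} \varphi(|F|)
    + 3\kappa \cdot (\text{number of components of } H).
  \]
  Initially, $\Psi \le 8k + 3\kappa k$.

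  \textbf{Closures and pushes} create no components, and they optimize
  the cost in each hole independently.  A closure replaces each hole
  $F$ by holes of total length at most $|F|$, so it does not increase
  $\Psi$.  A push with price $\Delta$ replaces one hole $F$ by holes of
  total length at most $|F| + \Delta$, so it increases $\Psi$ by at
  most $\Delta$.

  \textbf{Rule~\eqref{rule:join}} lengthens one hole by at most
  $2\kappa$ and merges two components.  It decreases $\Psi$ by at least
  $\kappa$.

  \textbf{Rule~\eqref{rule:split}} replaces a hole $F$ by two groups of
  faces with total lengths $x_1, x_2 \ge \lambda$, where
  $x_1 + x_2 \le |F| + 2\kappa$.  These contribute at most
  $\varphi(x_1) + \varphi(x_2) \le \varphi(|F|) + 2\kappa - \lambda/2$.
  At most $\kappa$ components are created.  As
  $\lambda/2 = 6\kappa^2$, the potential again decreases by at least
  $\kappa$.

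  Thus, the last two rules are applied at most
  $(8k + 3\kappa k + Y)/\kappa$ times, and each application increases
  the cost by at most $2\kappa$.  With $\cost(J) \le 8k$ we get
  $\cost(H) \le (24 + 6\kappa)k + 3Y \le 7\kappa k + 3Y$.
\end{proof}

\subsection{Many Pushes Make Progress}

Assume now that $G$ is infeasible.  For a closed subgraph $H$, let $T$
be an infeasible supergraph of $H$ with minimum cost, and subject to
this let $T$ be maximal.  Then $T$ is closed.  The \emph{deficit} of
$H$ is $\delta(H) = \cost(T) - \cost(H)$.  It is~0 if and only if $H$
is infeasible.  An open side of $H$ is \emph{good} if the face of $G$
containing it is kept in $T$.  These notions appear only in the
analysis; the algorithms do not know $T$.

\begin{lemma}
  \label{lem:monotone}
  If $H \subseteq H'$ are closed, then $\delta(H') \le \delta(H)$.  If
  $H'$ results from pushing a good side with price $\Delta$, then
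  $\delta(H') \le \delta(H) - \Delta$.
\end{lemma}
\begin{proof}
  The graph $T \cup H'$ is infeasible, and by submodularity
  \[
    \delta(H') \le \cost(T \cup H') - \cost(H')
    \le \cost(T) - \cost(T \cap H').
  \]
  As $H$ is closed, $\cost(T \cap H') \ge \cost(H)$.  If a good side is
  pushed, then $H' \subseteq T$ since $T$ is closed, and so
  $\cost(T \cap H') = \cost(H) + \Delta$.
\end{proof}

The next lemma is the core of both of our results.  Its proof exploits
that the length $\ell$ has coefficient~1 in Lemma~\ref{lem:face}.  The
old boundary therefore pays for the new one, up to a constant per hole
and per touched walk, and stability keeps this error small.

\begin{lemma}
  \label{lem:many}
  A stable subgraph $H$ has at least $\delta(H)/(9\eta)$ good sides.
\end{lemma}
\begin{proof}
  We may assume that $H$ is feasible.  Let $K$ be a minimal infeasible
  graph with $H \subseteq K \subseteq T$.  The edges of $K \setminus H$
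  and their sides are \emph{new}.  For a new edge $e$, the graph
  $K - e$ is feasible.  Thus, $K$ is $X$-critical for every $X$ with
  $H \subseteq X \subsetneq K$.

  A face of $K$ is \emph{small} if it is a face of $G$ or has length at
  most $\Lambda$, and \emph{large} otherwise.  Note that
  $w(h) \le \beta|h|$ for every small face $h$.  Let $K^\circ$ be
  obtained from $K$ by adding all edges inside small faces.  Its holes
  are the large faces of $K$.

  \begin{nrclaim}
    \label{claim:fill}
    We have $K^\circ \subseteq T$.
  \end{nrclaim}
  Otherwise, $T$ has a hole $S$ inside a face $h$ of $K$ with
  $|h| \le \Lambda$.  If $|S| \le \Lambda$, then $w(S) \le \beta|S|$
  because $G$ is reduced.  If $|S| > \Lambda$, then
  $w(S) \le w(h) \le \beta|S|$.  In both cases, adding all edges inside
  $S$ lowers the cost of $T$.  This is impossible as $T$ is closed,
  which proves the claim.

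  \begin{nrclaim}
    \label{claim:short}
    If $H \subseteq X \subseteq K$ and $S$ is a face of $X$ with
    $|S| \le \lambda + \kappa$, then $S$ contains no large face.
  \end{nrclaim}
  This is clear if $S$ is a face of $K$.  Otherwise, we apply
  Lemma~\ref{lem:face} to $S$.  With \eqref{eq:s}, every face $h$ in
  $S$ satisfies $|h|' \le \ell + \eta|S| + 8$.  At most $|S| - \ell$
  sides belong to untouched walks, and so
  $|h| \le (\eta + 1)|S| + 8 \le \Lambda$.  This proves the claim.

  \medskip
  For a hole $F$ of $H$, let $x_F$ be the change in cost inside $F$
  when passing from $H$ to $K^\circ$.  As $K^\circ$ is infeasible,
  $\delta(H) \le \sum_F x_F$.  If $F$ contains no new edge, then $F$ is
  large because $H$ is closed, and $x_F = 0$.  Fix a hole $F$ that
  contains a new edge, and consider the following numbers.
  \begin{compactitem}
  \item $a$ is the number of sides of $H$ in small faces inside $F$.
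  \item $b$ is the number of new sides in large faces inside $F$.
  \item $m$ is the number of large faces inside $F$.
  \item $c \ge 1$ is the number of touched walks of $F$.
  \end{compactitem}
  The sides counted by $a$ are good by Claim~\ref{claim:fill}.  It
  therefore suffices to show $x_F \le 9\eta a$.

  \begin{nrclaim}
    \label{claim:excess}
    We have $b - a \le x_F \le \eta(c + m)$.
  \end{nrclaim}
  A large face $h$ contributes $|h|$ to the cost of $K^\circ$, and a
  small face contributes $\eps w(h)$.  The large faces inside $F$ have
  total length $|F| - a + b$, which gives the lower bound.

  For the upper bound, let $u(h) = |h| - |h|'$.  By \eqref{eq:s}, a
  large face contributes at most $s(|h|') + u(h) + 8$.  A small face
  contributes at most $\eps\beta|h| = |h|/6000$.  This is at most
  $s(|h|') + u(h)$, unless $u(h) = 0$ and $|h| \le 4$.

  In this exceptional case, $h$ is bounded by a short cycle through a
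  new edge, hence by a 4-cycle.  This cycle bounds a face of $G$.  That
  face is $h$ itself, since otherwise $K$ would consist of this cycle
  only, although it contains both $J$ and a new edge.  So $w(h) = 0$
  and the bound $s(|h|') + u(h)$ holds as well.

  Let $\ell$ be the length of the touched walks.  The values $u(h)$ sum
  to $|F| - \ell$, and Lemma~\ref{lem:face} yields
  $x_F \le (\ell + \eta c) + (|F| - \ell) + 8m - |F| \le \eta(c + m)$.
  This proves the claim.

  \begin{nrclaim}
    \label{claim:holes}
    We have $m \le b/\kappa + 1$.
  \end{nrclaim}
  Suppose that a large face $h$ inside $F$ has at most $\kappa$ new
  sides.  Then it has more than $\Lambda - \kappa \ge \lambda$ sides of
  $H$.  Since Rule~\eqref{rule:split} does not apply, the rest of $F$
  has fewer than $\lambda$ sides of $H$.  Every other large face inside
  $F$ thus has more than $\Lambda - \lambda \ge \kappa$ new sides.
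  This proves the claim.

  \begin{nrclaim}
    \label{claim:walks}
    We have $c \le 2a + 2b/\kappa$.
  \end{nrclaim}
  At most $a$ touched walks have a side in a small face.  Let $W$ be
  one of the other touched walks.  Choose a corner of $W$ in which a
  new edge ends, let $v$ be its vertex, and let $h$ be the large face
  containing the side of $W$ that precedes this corner.  The boundary
  walk of $h$ leaves $v$ along a new edge.  Let $P$ be the part of this
  walk from $v$ up to its first return to a vertex of $H$.  Distinct
  walks of $F$ belong to distinct components of $H$, and these have
  distance greater than $\kappa$ by Rule~\eqref{rule:join}.

  First assume that \textbf{$P$ has at least $\kappa/2$ steps}.  Its
  first $\kappa/2$ sides are counted by $b$, and by the distance bound
  they are not obtained from any other walk $W$.  So this case occurs
  at most $2b/\kappa$ times.

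  Now assume that \textbf{$P$ has fewer than $\kappa/2$ steps}.  Then
  $P$ ends on $W$.  Let $h^\star$ be the face of $H \cup P$ containing
  $h$, and call the other faces of $H \cup P$ inside $F$ the
  \emph{caps} of $P$.  By Claim~\ref{claim:short} we have
  $|h^\star| > \lambda + \kappa$, so $h^\star$ has at least $\lambda$
  sides of $H$.  Since Rule~\eqref{rule:split} does not apply, the caps
  together have fewer than $\lambda$ sides of $H$.  Each cap thus has
  length at most $\lambda + \kappa$ and contains no large face.

  If $P$ ended in a corner of $W$ other than the one where it starts,
  it would separate the sides of $W$, and one of them would lie in a
  cap.  This contradicts the choice of $W$.  Hence, $P$ returns to $v$
  in the same corner.  The boundary walk of $h$ then visits $v$ twice.
  So $v$ is a cutvertex of $K$ and splits off a connected subgraph $B$
  that meets the rest of $K$ only in $v$, has only new edges at $v$,
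  and has $P$ as its boundary towards $h$.

  Suppose that $v$ is the only vertex of $H$ in $B$.  Then $B$ is
  triangle-free, and by Theorem~\ref{thm:groetzsch} every coloring of
  $K \setminus B$ extends to $K$.  This contradicts the minimality of
  $K$.  Thus, a path of new edges in $B$ leads from $v$ to another
  boundary walk of $F$.  This walk is disjoint from $P$ and lies in a
  cap, so its sides are counted by $a$.  We charge $W$ to one of them.

  The closed walks $P$ and $P'$ obtained in this way from two different
  walks are vertex-disjoint by the distance bound.  Both border large
  faces, so neither lies in a cap of the other.  Their caps are
  therefore disjoint, and no side is charged twice.  So the second case
  occurs at most $a$ times, which proves the claim.

  \medskip
  Let $y = \eta(c + m)$.  Claims~\ref{claim:holes}
  and~\ref{claim:walks} together with $c \ge 1$ give
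  $c + m \le 2c + b/\kappa \le 4a + 5b/\kappa$.
  Claim~\ref{claim:excess} gives $b \le a + y$.  As $\kappa = 10\eta$,
  we obtain $y \le 4\eta a + (a + y)/2$.  It follows that
  $x_F \le y \le (8\eta + 1)a \le 9\eta a$.
\end{proof}

\section{A Single-Exponential FPT-Algorithm}
\label{sec:fpt}

Let $H_0$ be obtained by stabilizing $J$, and let $D = 7\kappa^2 k$.
By Lemma~\ref{lem:cost}, $H_0$ has at most $7\kappa k$ open sides.  If
$G$ is infeasible, Lemma~\ref{lem:many} thus implies
\begin{equation}
  \label{eq:start}
  \delta(H_0) \le 9\eta \cdot 7\kappa k \le D .
\end{equation}
We now push random sides.  A single push is unlikely to be good once
the deficit is small, but this happens for only few pushes.

\begin{lemma}
  \label{lem:fpt}
  The feasibility of a reduced instance can be tested in
  $2^{O(k \log k)} \cdot n^{O(1)}$ time.  It can also be tested in
  $2^{O(k)} \cdot n^{O(1)}$ time by a randomized algorithm that accepts
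  every feasible instance and rejects every infeasible instance with
  probability at least $1 - 2^{-n}$.
\end{lemma}
\begin{proof}
  Let $q = D/\eps \in O(k)$.  A \emph{run} starts with $H_0$ and
  performs up to $q$ steps.  Each step pushes a uniformly random open
  side and stabilizes the result.  The run ends early if there is no
  open side or if the cost exceeds $4D$.  We test every stable graph of
  cost at most $4D$ that occurs, and reject if one of them is
  infeasible.  Rejecting is always correct.  By Lemma~\ref{lem:flow}
  and \eqref{eq:R}, a run takes $2^{O(k)} \cdot n^{O(1)}$ time.

  Assume that $G$ is infeasible.  As long as all pushes are good, their
  total price is at most $D$ by Lemma~\ref{lem:monotone} and
  \eqref{eq:start}.  The cost then stays below
  $7\kappa k + 3D \le 4D$, and so does the number of open sides.  If
  the current deficit is $j\eps$ with $1 \le j \le q$, then by
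  Lemma~\ref{lem:many} the next push is good with probability at least
  \[
    \frac{j\eps}{9\eta \cdot 4D} = \frac{j}{36\eta q} \le 1 .
  \]
  A good push decreases $j$ by at least~1.  By induction on $j$, the
  run reaches deficit~0 with probability at least
  \[
    \prod_{j=1}^{q} \frac{j}{36\eta q}
    = \frac{q!}{(36\eta q)^q} \ge (108\eta)^{-q} = 2^{-O(k)} .
  \]
  Thus, $2^{O(k)} \cdot n$ independent runs suffice.  For the
  deterministic algorithm, we try all of the at most $(4D)^q$ possible
  runs.
\end{proof}

\begin{theorem}
  \label{thm:fpt}
  \textsc{Planar 3-Coloring} for graphs with $t$ triangles can be
  solved in $2^{O(t)} \cdot n^{O(1)}$ time by a randomized algorithm
  with one-sided error, and in $2^{O(t \log t)} \cdot n^{O(1)}$ time by
  a deterministic algorithm.
\end{theorem}
\begin{proof}
  Lemmas~\ref{lem:general} and~\ref{lem:reduce} lead to polynomially
  many reduced instances with $k \le t + 1$.  We solve them with
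  Lemma~\ref{lem:fpt}, where $n$ is the size of the input graph.  An
  error can only make a list too large, so a colorable graph is never
  rejected.  The probability that any error occurs is at most
  $n^{O(1)} \cdot 2^{-n}$.
\end{proof}

\section{A Polynomial Kernel}
\label{sec:kernel}

In polynomial time we cannot hope that all pushes are good.  Instead,
we limit the damage done by the other pushes by choosing expensive
sides less often.  The cost then grows by a constant factor while the
deficit shrinks by a constant factor.

\begin{lemma}
  \label{lem:sparsify}
  Given a reduced instance without its lists, a randomized
  polynomial-time algorithm computes a subgraph $H \supseteq J$ of cost
  $(k+1)^{O(1)}$ with the following property.  For every fixed choice
  of lists that makes $G$ infeasible, $H$ is infeasible with
  probability at least $1/2$.
\end{lemma}
\begin{proof}
  We start with $H_0$.  In each step we compute the price $\Delta$ of
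  every open side and let $Z$ be the sum of the values $1/\Delta$.  We
  choose a side with probability $1/(Z\Delta)$, push it, and stabilize.
  Every step adds an edge, so we reach $G$ after $O(n)$ steps.  Let
  $Q = 7\kappa k + 3Y$, where $Y$ is the total price paid so far.  By
  Lemma~\ref{lem:cost}, $Q$ bounds the cost and thus the number of open
  sides.

  Fix lists that make $G$ infeasible, and consider a step that starts
  with deficit $\delta > 0$.  Each open side contributes $1/Z$ to the
  expected price.  So $Q$ increases by at most $3Q/Z$ in expectation,
  and $\ln Q$ increases by at most $3/Z$ in expectation.

  By Lemma~\ref{lem:monotone}, the value $\ln(1 + \delta/\eps)$ never
  increases, and a good push with price $\Delta$ decreases it by at
  least $\Delta/(\delta + \eps) \ge \Delta/(2\delta)$.  Each good side
  thus contributes at least $1/(2\delta Z)$ to the expected decrease.
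  By Lemma~\ref{lem:many}, the expected decrease is at least
  $1/(18\eta Z)$.

  It follows that
  \[
    M = \ln Q + 54\eta \cdot \ln(1 + \delta/\eps)
  \]
  is a non-negative supermartingale until the deficit becomes~0.  By
  \eqref{eq:start}, its initial value is at most
  $M_0 = \ln(7\kappa k) + 54\eta \ln(1 + D/\eps) \in O(\log(k+1))$.  By
  Markov's inequality, with probability at least $1/2$ we have
  $\ln Q \le 2M_0$ at the moment when the deficit becomes~0.  We output
  the last stable graph for which $\ln Q \le 2M_0$ holds.
\end{proof}

The union of $r$ independent outputs fails with probability at most
$2^{-r}$, and by submodularity its cost is at most
$r \cdot (k+1)^{O(1)}$.  It may still have many regular faces.  We
remove them with the following result, in which a cut is allowed to
contain vertices of $X$.

\begin{theorem}[Kratsch \& Wahlstr\"om~\cite{kw}]
  \label{thm:cover}
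  Given a graph and a set $X$ of its vertices, one can compute in
  randomized polynomial time, with exponentially small error
  probability, a set of $O(|X|^3)$ vertices that contains a minimum
  vertex cut between $A$ and $B$ for all $A, B \subseteq X$.
\end{theorem}

\begin{theorem}
  \label{thm:kernel}
  There is a randomized polynomial-time algorithm that maps a planar
  graph $G$ with $t$ triangles to a planar graph $G'$ with $t^{O(1)}$
  vertices such that, with probability at least $2/3$, the graph $G'$
  is 3-colorable if and only if $G$ is.
\end{theorem}
\begin{proof}
  We may assume $t \ge 4$.  Consider the tree from
  Section~\ref{sec:general}, restricted to the root and the nodes whose
  closed disks contain a triangle, and add the triangular faces as
  leaves.  It has $O(t)$ leaves.  Call a node \emph{branching} if its
  skeleton has at least three special faces.  Such a node has at least
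  two children, so there are $O(t)$ of them.

  The list of a \textbf{non-branching node} depends on the list of at
  most one child.  We compute this dependence in polynomial time by
  applying Lemma~\ref{lem:reduce} and the deterministic part of
  Lemma~\ref{lem:fpt} with $k \le 2$.  Composing the results along the
  $O(t)$ maximal paths of non-branching nodes gives one table of
  constant size for each path.

  For a \textbf{branching node}, we apply Lemma~\ref{lem:reduce} to its
  skeleton.  In each of the reduced instances, let $H$ be the union of
  $r$ outputs of Lemma~\ref{lem:sparsify}, for a sufficiently large
  $r \in O(t)$.  By \eqref{eq:R}, the set $R(H)$ has size $t^{O(1)}$.
  Apply Theorem~\ref{thm:cover} to the line graph of $N(H)$, with the
  terminal edges as $X$.  Then contract all non-terminal edges of
  $N(H)$ outside the resulting set, and delete isolated nodes.
  Contractions cannot decrease the size of a minimum cut, and for any
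  two sets of terminal edges a minimum cut survives.  By Menger's
  theorem, the condition of Lemma~\ref{lem:flow} is unchanged.  We
  store $R(H)$, the boundary walks of the non-regular faces, and the
  contracted network.

  Altogether we store $t^{O(1)}$ bits, and they suffice to evaluate the
  lists bottom up.  As $H$ is a subgraph of the skeleton, it is
  feasible whenever the skeleton is.  For the converse we need
  Lemma~\ref{lem:sparsify} only for the true lists of the children and
  for each of the at most three classes of the outer face.  These are
  $O(t^2)$ events in total.  Thus, with probability at least $2/3$, all
  of them hold and all applications of Theorem~\ref{thm:cover} succeed.
  In this case, all evaluated lists are correct by induction.

  Finally, it is in NP to decide whether the stored data evaluates to a
  positive answer.  Indeed, the evaluation is monotone in the lists, so
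  a certificate consists of the lists together with admissible
  orientations and edge-disjoint paths for each class they contain.  As
  \textsc{Planar 3-Coloring} is NP-hard~\cite{gjs}, we can transform
  the stored data in polynomial time into an equivalent planar graph of
  size $t^{O(1)}$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We showed that \textsc{Planar 3-Coloring} has a single-exponential
algorithm and a polynomial kernel with respect to the number of
triangles.  Both are randomized, and our deterministic algorithm loses
a factor of $\log t$ in the exponent.  The constants, including the
degrees of the polynomials, derive from the constant $\eta_0$
of~\cite{dkt4} and are far too large for practical use.

The main question we leave open is whether the running time can be
improved to $2^{o(t)} \cdot n^{O(1)}$; the lower bound only excludes
$2^{o(\sqrt t)} \cdot n^{O(1)}$.  We do not know the answer even if all
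faces have length~3 or~4, where nothing has to be searched for and only
the enumeration in Lemma~\ref{lem:flow} remains.  Planar separators
are the natural tool.  However, the triangles can be spread over a
large grid, and a balanced separator may then have to cross
$\Theta(t)$ units of flow whose positions are not known in advance.

\end{document}
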